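\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathcal{C}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\bF}{{\mathbb{F}}}

\begin{document}

\title{Inductive Constructions of Tight Graphs on Every Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(2,\ell)$-tight graph embedded in a surface is irreducible if no face of degree two, three or four can be contracted so as to leave a $(2,\ell)$-tight graph. Cruickshank, Kitson, Power and Shakir found the irreducible $(2,2)$-tight graphs on the torus and conjectured that every surface of finite type has only finitely many. We prove this conjecture and determine the order of the largest irreducible graph on every such surface. For the closed orientable surface of genus $g\geq 1$ it is $12g-4$. We also prove finiteness for $(2,3)$-tight graphs, which extends the Fekete--Jord\'an--Whiteley construction of plane Laman graphs to all surfaces.
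\end{abstract}
\maketitle

\section{Introduction}

We show that the $(2,2)$-tight graphs and the $(2,3)$-tight graphs on any fixed surface are generated from finitely many base graphs by vertex splitting.

\begin{defn}
A graph $G=(V,E)$, possibly with parallel edges, is \emph{$(2,\ell)$-sparse} if each subgraph $(V',E')$ with $E'\neq\emptyset$ has $|E'|\leq 2|V'|-\ell$. It is \emph{$(2,\ell)$-tight} if in addition $|E|=2|V|-\ell$.
\end{defn}

The $(2,2)$-tight graphs are the edge-disjoint unions of two spanning trees \cite{NW}. The $(2,3)$-tight graphs, or Laman graphs, are the generically minimally rigid graphs in the plane \cite{Lam}. Both classes can be built by Henneberg moves. For geometric purposes, such as representing a graph by contacts of segments or circular arcs \cite{Alam,CKPS,CS}, one wants a construction which respects an embedding and which at each step changes only a small neighbourhood of one vertex.

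Throughout, $\Sigma$ is a closed connected surface with $p\geq 0$ \emph{holes}, each of which is a puncture or a boundary component. A \emph{$\Sigma$-graph} is a graph embedded in the interior of $\Sigma$, considered up to homeomorphisms of $\Sigma$. A face which is an open disc, and whose boundary walk has length $2$, $3$ or $4$, is a \emph{digon}, \emph{triangle} or \emph{quadrilateral}. Contracting such a face removes one vertex and two edges, and the reverse operation is a \emph{split}; see Section \ref{moves}. A $(2,\ell)$-tight $\Sigma$-graph is \emph{irreducible} if none of its contractions is $(2,\ell)$-tight.

For Laman graphs in the plane one move and one base graph are enough.

\begin{thm}[Fekete, Jord\'an and Whiteley \cite{FJW}]\label{fjw}
A plane graph is $(2,3)$-tight if and only if it can be obtained from $K_2$ by triangle splits.
\end{thm}

Digon and quadrilateral splits were used in \cite{CKPS} to treat $(2,2)$-tight graphs on four surfaces.

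\begin{thm}[Cruickshank, Kitson, Power and Shakir \cite{CKPS}]
The number of irreducible $(2,2)$-tight graphs is $1$ on the sphere and on the plane, $2$ on the twice punctured sphere, and $116$ on the torus.
\end{thm}

The same authors proposed the following.

\begin{con}[\cite{CKPS}]\label{conj}
Each surface $\Sigma$ has only finitely many irreducible $(2,2)$-tight graphs.
\end{con}

This is an analogue of the theorem of Barnette and Edelson \cite{BE} that a closed surface has finitely many irreducible triangulations. For triangulations, bounds linear in the genus are known \cite{JW,NOt}. Finiteness has also been proved for $(3,6)$-tight and $(3,3)$-tight surface graphs by Power \cite{Pow}, and Cruickshank and Schulze \cite{CS} gave constructions for some related counts on the annulus.

We prove Conjecture \ref{conj} with the best possible bound on the number of vertices. Put
\[
\nu(\Sigma)=\begin{cases}12g+3p-4&\text{if $\Sigma$ is orientable with $g$ handles,}\\ 7k+3p-4&\text{if $\Sigma$ is non-orientable with $k$ crosscaps,}\end{cases}
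\]
with three exceptions: $\nu=1$ for the sphere with no hole or with one hole, and $\nu=4$ for the projective plane with no hole.

\begin{thm}\label{22theorem}
The following are equivalent for a $\Sigma$-graph $G$:
\begin{enumerate}
\item $G$ is $(2,2)$-tight,
\item $G$ can be obtained from a $(2,2)$-tight $\Sigma$-graph with at most $\nu(\Sigma)$ vertices by digon, triangle and quadrilateral splits.
\end{enumerate}
Moreover, there is an irreducible $(2,2)$-tight $\Sigma$-graph with exactly $\nu(\Sigma)$ vertices.
\end{thm}

Conjecture \ref{conj} follows. Indeed a connected $\Sigma$-graph is determined by a regular neighbourhood of the graph, the topological types of the faces and the way in which they are attached, so there are finitely many with a given number of edges.

Our second result carries Theorem \ref{fjw} over to all surfaces. Here the bound comes from Ramsey's theorem and we make no claim that it is sharp.

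\begin{thm}\label{23theorem}
Each surface $\Sigma$ has only finitely many irreducible $(2,3)$-tight graphs, and the following are equivalent for a $\Sigma$-graph $G$:
\begin{enumerate}
\item $G$ is $(2,3)$-tight,
\item $G$ can be obtained from one of these graphs by triangle and quadrilateral splits.
\end{enumerate}
\end{thm}

For $\ell=0,1$ finiteness fails even on the sphere; see Section \ref{further}.

Parts of our argument resemble that of Nixon and Owen \cite{NO} for simple $(2,1)$-tight graphs. They attach an obstructing subgraph to each triangle contraction that fails. They then follow sequences of triangles and show that these subgraphs cannot fit together without breaking the count, except inside copies of $K_4$, which are dealt with by contracting a tight subgraph to a vertex. We study similar obstructing subgraphs for the faces of an embedded graph. The new obstacle is that the count permits arbitrarily long sequences of uncontractible quadrilaterals. It was seen in \cite{CKPS} that each of them needs non-trivial topology, but many might share a single handle. We show that the count arranges them in trees, and we then use pairs of spanning trees to extract an independent homology class from each.

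Section \ref{moves} describes the moves and the subgraphs which block them. Section \ref{theory} proves Theorem \ref{22theorem}, the central step being the rank bound of Lemma \ref{rank}. Section \ref{laman} proves Theorem \ref{23theorem}, where triangles as well as quadrilaterals may be uncontractible. Section \ref{further} lists some remaining problems.

\section{Tight Surface Graphs}\label{moves}

In this section $\ell\in\{2,3\}$ and $G=(V,E)$ is $(2,\ell)$-tight. Write $f(H)=2|V(H)|-|E(H)|$ for a subgraph $H$, and $f(X)=f(G[X])$ for $X\subseteq V$. We often identify $X$ with $G[X]$, and call it \emph{tight} if $f(X)=\ell$. For subgraphs we have $f(H\cup H')+f(H\cap H')=f(H)+f(H')$. For vertex sets,
\begin{equation}\label{sub}
f(X\cup Y)+f(X\cap Y)=f(X)+f(Y)-d(X,Y),
\end{equation}
where $d(X,Y)$ counts the edges between $X\setminus Y$ and $Y\setminus X$.

We use the following standard consequences freely. There are no loops, and for $\ell=3$ there are no parallel edges. If $|V|\geq3$ then every degree is at least $2$. Each component of a subgraph contributes at least $2$ to $f$, and at least $\ell$ if it has an edge. If two tight sets $X,Y$ share at least $\ell-1$ vertices then $X\cup Y$ and $X\cap Y$ are tight and $d(X,Y)=0$. For $\ell=3$, a subgraph with $f=3$ is induced, and is either an edge or $2$-connected. For $\ell=2$, the graph $G/T$ obtained by shrinking a tight set $T$ to a vertex is $(2,2)$-tight.

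The moves are those of \cite{CKPS}.
\begin{itemize}
\item A \emph{digon contraction} shrinks a digon bounded by a $2$-cycle to a vertex.
\item A \emph{triangle contraction} takes a triangle bounded by a $3$-cycle $abc$, contracts the edge $ab$, and merges $ac$ with $bc$.
\item A \emph{quadrilateral contraction} takes a quadrilateral $v_1v_2v_3v_4$ with four distinct edges and $v_1\neq v_3$, identifies $v_1$ and $v_3$ across the face, and merges $v_1v_2$ with $v_3v_2$ and $v_1v_4$ with $v_3v_4$.
\end{itemize}
A split is the inverse of a contraction.

Splits preserve $(2,2)$-tightness, and triangle and quadrilateral splits preserve $(2,3)$-tightness. To see this let $X$ span an edge before a contraction and let $X'$ be its image. Either $X'$ has as many vertices as $X$ and at least as many edges, or it has one vertex fewer and at most two edges fewer. So $f(X)\geq f(X')$, which suffices if $X'$ spans an edge. If not, the only edges of $X$ are those shrunk to a point, and the claim is clear. This proves $(2)\Rightarrow(1)$ in both theorems. For the converse implications we have to bound the order of an irreducible graph.

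The first lemma disposes of the easy contractions. For $\ell=2$ it is essentially in \cite{CKPS}.

\begin{lem}\label{small}
Let $G$ be irreducible with $|V|\geq3$. Then every triangle and quadrilateral is bounded by a cycle. For each edge $ab$ of a triangle $abc$ there is a tight set containing $a,b$ but not $c$, with at least three vertices if $\ell=3$. If $\ell=2$ there are no digons or triangles.
\end{lem}

\begin{proof}
Consecutive vertices of a boundary walk are distinct, and so are consecutive edges. Hence digons and triangles are bounded by cycles. A digon forces $\ell=2$ and spans a tight set, so it could be contracted.

Contracting $ab$ in a triangle $abc$ lowers $f$ by one on sets containing $a,b$ but not $c$, and preserves $f$ on sets containing $a,b,c$. A set which violates sparsity afterwards contains the new vertex and spans an edge, so its preimage is a tight set as claimed. If $\ell=2$, the sets $X,Y$ obtained for $ab$ and $ac$ meet and have $d(X,Y)\geq1$, which is impossible.

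Suppose that a quadrilateral has $v_2=v_4$. Then $G$ has parallel edges and $\ell=2$. If also $v_1=v_3$, the walk alternates between two parallel edges, both of their ends have degree $2$, and $|V|=2$. Otherwise identify $v_1$ and $v_3$. This preserves $f$ on sets containing $v_1,v_2,v_3$. It lowers $f$ by two on a set $X$ containing $v_1,v_3$ but not $v_2$, but there $f(X)\geq f(X\cup\{v_2\})+2\geq4$. So the contraction is tight, a contradiction.
\end{proof}

The next definition does not refer to an embedding.

\begin{defn}
Let $C=v_1v_2v_3v_4$ be a $4$-cycle of $G$. A \emph{blocker} for the diagonal $v_1v_3$ is a set $A\supseteq\{v_1,v_3\}$ which spans an edge and satisfies
\[f(A)+|A\cap\{v_2,v_4\}|\leq\ell+1.\]
The cycle is \emph{blocked} if both of its diagonals have blockers.
\end{defn}

Blockers are connected. If $C$ bounds a quadrilateral and $v_1,v_3\in A$, then the image of $A$ under the contraction identifying $v_1$ and $v_3$ has count $f(A)-2+|A\cap\{v_2,v_4\}|$. So this contraction fails to be tight exactly when $v_1v_3$ has a blocker. The case $\ell=2$ of the next lemma again goes back to \cite{CKPS}.

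\begin{lem}\label{pair}
Let $A$ and $B$ be any blockers for $v_1v_3$ and $v_2v_4$ respectively.
\begin{enumerate}
\item If $\ell=2$ then $A\cap B=\emptyset$, $f(A)=f(B)=3$, $A\cup B$ is tight, and the edges between $A$ and $B$ are exactly those of $C$.
\item If $\ell=3$ then either $A\cap B=\emptyset$ or, after relabelling $C$ and the blockers, $A\cap B=\{v_2\}$ and $A$ is tight.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\alpha=|A\cap\{v_2,v_4\}|$ and $\beta=|B\cap\{v_1,v_3\}|$. Both are at most $1$, and $d(A,B)\geq(2-\alpha)(2-\beta)$. By \eqref{sub},
\[f(A\cap B)\leq \ell+2-\alpha-\beta-(2-\alpha)(2-\beta).\]
The right side is $\ell-2$ if $\alpha=\beta=0$, and $\ell-1$ otherwise. For $\ell=2$ this forces $A\cap B=\emptyset$, hence $\alpha=\beta=0$, and then all the estimates are equalities. For $\ell=3$ it forces $|A\cap B|\leq1$, with $A\cap B=\emptyset$ if $\alpha=\beta=0$. Finally $\alpha=1$ implies that $A$ is tight.
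\end{proof}

It is convenient to pass to a cellular embedding. Let $K$ be a connected embedded graph with an edge. Capping each boundary circle of a regular neighbourhood of $K$ with a disc gives a closed surface, of Euler genus $\eta(K)$ say. Euler's formula gives
\begin{equation}\label{euler}
\sum_W(|W|-4)=2f(K)+4\eta(K)-8,
\end{equation}
where the sum is over the boundary walks of $K$ and $|W|$ denotes length.

For the $\Sigma$-graph $G$, call the capped surface $S$ and put $\eta=\eta(G)$. It is orientable if $\Sigma$ is. We \emph{mark} the faces of $G$ in $S$ which do not come from open disc faces in $\Sigma$, and write $h$ for their number. The words triangle and quadrilateral will always mean unmarked faces.

Let $\gamma$, equal to $2g$ or $k$, be the Euler genus of $\Sigma$. Then
\begin{equation}\label{holes}
\eta\leq\gamma\quad\text{and}\quad h\leq\gamma-\eta+p.
\end{equation}
Indeed, fill the holes of $\Sigma$. A face with $b$ boundary walks and Euler genus $x$ then contributes $x+2b-2$ to $\gamma-\eta$. This is at least $b$ unless the face is a disc, and at most $p$ of the discs contained a hole.

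\section{Construction Theory for $(2,2)$-tight Graphs}\label{theory}

Throughout this section $\ell=2$. By \eqref{euler} an irreducible graph has few faces of degree five or more, so the task is to count its quadrilaterals. We first see how blocked cycles behave when a tight subgraph is contracted.

\begin{lem}\label{contract}
Let $C$ be a blocked cycle and $T$ a tight set. Then either $V(C)\subseteq T$ and $C$ is blocked in $G[T]$, or $|V(C)\cap T|\leq1$ and $C$ is blocked in $G/T$.
\end{lem}

\begin{proof}
Let $A,B$ be blockers for the two diagonals. If $V(C)\subseteq T$ then \eqref{sub} gives $f(A\cap T)\leq3$ and $f(B\cap T)\leq3$, so these sets are blockers in $G[T]$.

Suppose that $V(C)\not\subseteq T$. Then $T$ does not contain both ends of a diagonal, as it would be a blocker with $f=2$, contrary to Lemma \ref{pair}. Hence $T$ contains at most one edge of $C$. If $T$ met both $A$ and $B$, the tight set $T\cap(A\cup B)$ would consist of two non-empty parts joined by at most one edge, and so would have $f\geq3$. We may therefore assume that $T\cap B=\emptyset$, and so $|V(C)\cap T|\leq1$. The set $B$ is a blocker in $G/T$. So is the image of $A$, because either $A\cap T=\emptyset$ or $f(A\cup T)\leq3$.
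\end{proof}

Call a blocked cycle a \emph{cut cycle} if it has blockers $A,B$ with $A\cup B=V$. Its four edges then form an edge cut. As in \cite{NO}, copies of $K_4$ play an exceptional role.

\begin{lem}\label{k4}
Let $C$ and $C'$ be distinct blocked cycles.
\begin{enumerate}
\item If $V(C)=V(C')$ then this set induces $K_4$, and the cycles share a pair of opposite edges.
\item If $V(C)\neq V(C')$ and $C$ is a cut cycle, then they are edge-disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{pair} no edge is parallel to an edge of $C$, and the ends of a diagonal are joined by at most one edge. So $V(C)$ induces a simple graph, and (1) follows.

For (2), let $A,B$ be blockers for $C$ which partition $V$. A cycle meets a cut in an even number of edges. So if the claim fails, $C'$ and $C$ share exactly two edges, and these are adjacent. We may write $C=v_1v_2v_3v_4$ and $C'=v_1v_2v_3w$ with $v_1,v_3,w\in A$. A blocker for the diagonal $v_2w$ of $C'$ is connected and avoids $v_1,v_3$. But every path from $v_2\in B$ to $w\in A$ meets $v_1$ or $v_3$.
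\end{proof}

Given a family $\C$ of blocked cycles, let $G^+$ be obtained from $G$ by adding the two diagonals of each $C\in\C$ as new edges. Let $G^\circ$ be obtained from $G^+$ by deleting the edges of all the cycles in $\C$.

\begin{lem}\label{tree}
Let $\C$ be a family of pairwise edge-disjoint cut cycles. Then every component of $G^\circ$ is $(2,2)$-tight. The graph whose nodes are these components, with an edge for each $C\in\C$ joining the components which contain its two diagonals, is a tree.
\end{lem}

\begin{proof}
We use induction on $|\C|$, the empty family being trivial. Take $C=v_1v_2v_3v_4\in\C$, with blockers $A,B$ which partition $V$. By Lemma \ref{pair} every subset of $A$ containing $v_1,v_3$ has $f\geq3$. So $G_A=G[A]+v_1v_3$ is $(2,2)$-tight, and likewise so is $G_B=G[B]+v_2v_4$.

Any other $C'\in\C$ lies in $A$ or in $B$, say in $A$. Let $A',B'$ be blockers for $C'$ which partition $V$. The graph $G[B]\cup C$ is connected and has no edge of $C'$, so we may assume that it lies in $A'$. The sets $A'\setminus B$ and $B'$ partition $A$, and in $G_A$ their counts are $3-3+4-1=3$ and $3$. Thus $C'$ is a cut cycle of $G_A$. Now apply the induction hypothesis to $G_A$ and $G_B$, and join the two trees by the edge $C$.
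\end{proof}

The only topological information we need is recorded in the following definition. Let $Z(G^+)$ be the cycle space of $G^+$ over $\bF_2$. Two of its elements are \emph{disjoint} if no vertex is incident with edges of both.

\begin{defn}
A \emph{crossing form} for $(G,\C)$ is a symmetric bilinear form $\langle\ ,\ \rangle$ on $Z(G^+)$ such that, whenever $z$ and $z'$ are disjoint, $\langle z,z'\rangle$ is the parity of the number of cycles in $\C$ having one diagonal in $z$ and the other in $z'$.
\end{defn}

\begin{lem}\label{rank}
Let $G$ be $(2,2)$-tight and let $\C$ be a family of blocked cycles with distinct vertex sets. Then every crossing form for $(G,\C)$ has rank at least $|\C|$.
\end{lem}

\begin{proof}
We use induction on $|V|$.

Suppose first that there is no tight set $T$ with $1<|T|<|V|$. By Lemma \ref{pair} every cycle in $\C$ is a cut cycle, and by Lemma \ref{k4} they are edge-disjoint. So Lemma \ref{tree} applies. Decompose each component of $G^\circ$ into a red and a blue spanning tree. Working outwards from a root of the tree of components, and exchanging the colours in a component where necessary, we arrange that each $C\in\C$ has one red and one blue diagonal. Let these lie in the components $r(C)$ and $b(C)$ respectively, and direct the tree edge $C$ from $r(C)$ to $b(C)$.

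Let $x_C$ be the cycle in $r(C)$ formed by the red diagonal of $C$ and a blue path. Let $y_C$ be the cycle in $b(C)$ formed by the blue diagonal of $C$ and a red path. They are disjoint, and $C$ is the only tree edge joining their components, so $\langle x_C,y_C\rangle=1$.

Now let $C\neq D$ and $\langle x_C,y_D\rangle=1$. If $r(C)=b(D)$ then $D,C$ is a directed path in the tree. Otherwise $x_C$ and $y_D$ are disjoint, so some $F\in\C$ has one diagonal in each. If the red one were in $x_C$ and the blue one in $y_D$ we would have $C=F=D$. Hence $b(F)=r(C)$ and $r(F)=b(D)$, and $D,F,C$ is a directed path. A tree has no directed cycle, so $\C$ can be ordered to make the matrix $(\langle x_C,y_D\rangle)$ triangular with unit diagonal. The rank is therefore at least $|\C|$.

Suppose next that $T$ is tight and $1<|T|<|V|$. Let $\C_1$ consist of the cycles of $\C$ inside $T$, and put $\C_2=\C\setminus\C_1$. By Lemma \ref{contract} these are families of blocked cycles in $G[T]$ and $G/T$. The cycles of $\C_2$ still have distinct vertex sets in $G/T$. Otherwise two of them would share a pair of opposite edges by Lemma \ref{k4}, and would have the same vertex set in $G$.

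The restriction of the form to $Z_1=Z(G[T]^+)$ is a crossing form for $(G[T],\C_1)$. By induction $Z_1$ has a non-degenerate subspace $N$ with $\dim N\geq|\C_1|$. Then $Z(G^+)=N\oplus N^\perp$. Let $\pi$ be the projection onto $N^\perp$. Fix a spanning tree of $G[T]$. Each $z\in Z((G/T)^+)$ extends uniquely, by edges of this tree, to an element $\lambda z\in Z(G^+)$, and $\lambda$ is linear. Define
\[\langle z,z'\rangle_2=\langle\pi\lambda z,\pi\lambda z'\rangle.\]

We claim that this is a crossing form for $(G/T,\C_2)$. If $z,z'$ are disjoint then one of them, say $z'$, avoids the contracted vertex. So $\lambda z'$ avoids $T$ and is disjoint from $\lambda z$. It contains no diagonal of a cycle in $\C_1$, so it is orthogonal to $Z_1$. Hence $\pi\lambda z'=\lambda z'$ and $\langle z,z'\rangle_2=\langle\lambda z,\lambda z'\rangle$, which is the required parity.

By induction the new form has rank at least $|\C_2|$, and so does the original form on $N^\perp$. The total rank is at least $|\C_1|+|\C_2|$.
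\end{proof}

We now return to embedded graphs.

\begin{lem}\label{quads}
Let $G$ be an irreducible $(2,2)$-tight $\Sigma$-graph with $|V|\geq 3$ and with $q$ quadrilaterals. If $\Sigma$ is orientable then $q\leq\eta$. In general $q\leq2\eta$, unless $G=K_4$ and $\Sigma$ is the projective plane with no hole.
\end{lem}

\begin{proof}
The quadrilaterals are bounded by blocked cycles. These cycles are distinct, since otherwise $G$ would be a $4$-cycle. Form $\C$ by choosing one of them for each vertex set which occurs, and draw its diagonals inside its face, crossing once. The mod $2$ intersection form on $H_1(S;\bF_2)$ pulls back to a crossing form of rank at most $\eta$. By Lemma \ref{rank}, $|\C|\leq\eta$.

By Lemma \ref{k4}, two quadrilaterals with the same vertex set can be written $v_1v_2v_3v_4$ and $v_1v_2v_4v_3$. They traverse one common edge in the same direction and the other in opposite directions, so $\Sigma$ is non-orientable. If three have the same vertex set, they are bounded by the three $4$-cycles of $K_4$. Their closures then form a projective plane, which must be all of $\Sigma$.
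\end{proof}

\begin{proof}[Proof of Theorem \ref{22theorem}]
For $(1)\Rightarrow(2)$ it suffices to show that an irreducible $G$ has $|V|\leq\nu(\Sigma)$. If $|V|=2$ then $G$ is a $2$-cycle which bounds no digon. So $\Sigma$ is not a sphere with at most one hole, and $\nu(\Sigma)\geq2$.

Let $|V|\geq3$, and let $s$ be the number of unmarked faces of degree at least five. Marked faces have degree at least two, so Lemma \ref{small} and \eqref{euler} give $s\leq4\eta-4+2h$. By Euler's formula $G$ has $|V|-\eta$ faces in $S$. Hence
\begin{equation}\label{count}
|V|=\eta+q+s+h\leq5\eta+q+3h-4.
\end{equation}
Lemma \ref{quads} and \eqref{holes} now give $|V|\leq\nu(\Sigma)$.

It remains to construct extremal graphs. On the sphere with at most one hole take a single vertex. On the sphere with two holes take a $2$-cycle separating them. On the projective plane with no hole take $K_4$ with three quadrilaterals, in which each diagonal is blocked by an edge. In every other case we start from a graph $G_0$ on the closed surface, as follows.

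For $g=0$ let $G_0$ be a single vertex.

For $g\geq1$ put $m=2g$. Let $G_0$ have vertices $x_i,y_i$ for $0\leq i\leq m$, the edges $x_0y_0$ and $x_my_m$, and the edges of the cycles $Q_i=x_{i-1}x_iy_{i-1}y_i$ for $1\leq i\leq m$; see Figure \ref{chain}. The two horizontal paths together with $x_0y_0$ form a spanning tree, as do the remaining edges, so $G_0$ is $(2,2)$-tight. Each $Q_i$ is blocked by $\{x_j,y_j:j<i\}$ and its complement. Attach discs along the $Q_i$, along
\[x_0\,y_1\,x_2\,y_3\cdots x_m\,y_m\,y_{m-1}\cdots y_0,\]
and along the closed walk obtained from this by exchanging the letters $x$ and $y$. Each edge is traversed once in each direction, and the corners at each vertex form a single cycle. So we obtain an orientable surface, with Euler characteristic $(2m+2)-(4m+2)+(m+2)=2-2g$. There are $2g$ quadrilaterals and two faces of degree $4g+2$.

\begin{figure}[ht]
\centering
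\begin{tikzpicture}[xscale=1.8,yscale=1.3]
\foreach \i in {0,...,4}{
\node[circle,fill,inner sep=1.8pt,label=above:$x_{\i}$] at (\i,1) {};
\node[circle,fill,inner sep=1.8pt,label=below:$y_{\i}$] at (\i,0) {};}
\foreach \i in {0,...,3}{
\draw[thick] (\i,1)--(\i+1,1)--(\i,0)--(\i+1,0)--cycle;}
\draw[thick] (0,0)--(0,1) (4,0)--(4,1);
\end{tikzpicture}
\caption{The graph $G_0$ for $g=2$.}
\label{chain}
\end{figure}

For $k$ crosscaps take $k$ copies of $K_4$ in the projective plane, and choose a corner of one face in each. Identify the vertices at these corners, forming the connected sum within the chosen faces. The resulting $(2,2)$-tight graph $G_0$ has $2k$ blocked quadrilaterals and one further face, of degree $4k$.

Now choose a face of $G_0$ other than these $2g$ or $2k$ quadrilaterals. For each hole, add a vertex in this face, join it by two parallel edges to one corner, and place the hole between them. Each step raises the degree of the face by two. Afterwards all faces, apart from those with holes and the listed quadrilaterals, have degree at least six. While there is a face of degree $d\geq6$, add a vertex inside it joined to two corners three steps apart. This replaces it by faces of degrees $5$ and $d-1$.

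Adding vertices of degree two preserves tightness and all blockers. So the final graph is irreducible. It has $\eta=\gamma$ and $h=p$, its marked faces have degree two, and its other faces are pentagons and $2g$ or $2k$ quadrilaterals. Equality holds in \eqref{count}, and $|V|=\nu(\Sigma)$.
\end{proof}

\section{Construction Theory for $(2,3)$-tight Graphs}\label{laman}

In this section $G$ is an irreducible $(2,3)$-tight $\Sigma$-graph with $|V|\geq3$, regarded as embedded in $S$. A quantity is \emph{bounded} if it is at most a constant depending only on $\Sigma$. By \eqref{holes}, $\eta$ and $h$ are bounded. We deal first with the triangles and then with the quadrilaterals.

The tight subgraphs which obstruct triangle contractions are the ones studied in \cite{FJW} and \cite{NO}. We work with the maximal ones.

\begin{defn}
The \emph{branch} of a triangle $T=abc$ at the edge $ab$ is the union of all tight sets which contain $a$ and $b$ but not $c$. A \emph{leaf} is a set which is minimal under inclusion among all branches of all triangles.
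\end{defn}

Branches are tight, and by Lemma \ref{small} they have at least three vertices.

\begin{lem}\label{branch}
\begin{enumerate}
\item If a tight set $R$ shares two vertices with a branch $Y$ of $T$, then $R\subseteq Y$ or $V(T)\subseteq R$.
\item Two branches of the same triangle share exactly one vertex.
\item No leaf contains all three vertices of a triangle, and two distinct leaves share at most one vertex.
\item If there are $n$ leaves then there are at most $2\binom{n}{3}$ triangles.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Y$ be the branch of $abc$ at $ab$. The set $R\cup Y$ is tight and $d(R,Y)=0$. If $c\notin R$ then $R\subseteq Y$ by maximality. If $c\in R$ then $d(R,Y)=0$ forces $a,b\in R$.

(2) Neither branch contains the other or contains $V(T)$, so this follows from (1).

(3) Suppose that a branch $Y$ of $T$ contains $V(T')$ for a triangle $T'$. By (1) each branch of $T'$ lies in $Y$ or contains $V(T)$, and by (2) at most one contains $V(T)$. So some branch of $T'$ lies in $Y$, and properly so since it omits a vertex of $T'$. Thus $Y$ is not a leaf. The second statement now follows from (1) and minimality.

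(4) Let $T$ have branches $Y_1,Y_2,Y_3$, and choose a leaf $L_i\subseteq Y_i$ for each $i$. Suppose that the same three leaves lie in the three different branches of a triangle $T'$. By (2) and \eqref{sub}, each set $Y_i\cup Y_j$ is tight. It contains leaves in two branches of $T'$, so by (1) and (2) it contains $V(T')$. The three sets $Y_i\cup Y_j$ intersect in $V(T)$, so $V(T')=V(T)$. Finally, a $3$-cycle bounds at most two faces.
\end{proof}

\begin{lem}\label{triangles}
The number of triangles is bounded.
\end{lem}

\begin{proof}
We bound the number of leaves. Four leaves cannot meet pairwise in six distinct vertices, as their union would have $f\leq12-12=0$. So, by Ramsey's theorem for pairs and triples, it suffices to bound the size $m\geq2$ of a family of leaves $L_1,\dots,L_m$ which are either pairwise disjoint or all contain one vertex $o$.

A leaf with no $3$-cycle is non-planar by Euler's formula. Euler genus is additive over blocks and components \cite{MT}, so at most $\eta$ of the $L_i$ are of this kind, and we discard them. Choose a $3$-cycle $D_i$ in each $L_i$, and let $H$ be the union of the $D_i$. The $D_i$ are the only cycles of $H$, and by Lemma \ref{branch}(3) none bounds a triangle.

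Call the components of $S\setminus H$ \emph{regions}, and let there be $r$ of them. The null-homologous elements of the cycle space of $H$ are boundaries of unions of regions, so $r-1\geq m-\eta$. Let $\N$ be the connected multigraph whose nodes are the regions, with an edge for each $D_i$ joining the regions on its two sides.

For a region $R$, let $G_R$ be the union of the boundaries of the faces of $G$ in $R$. Then $f(G_R)\geq3$, and we call $R$ tight if equality holds. A vertex or edge outside $H$ lies in exactly one $G_R$. Each $D_i$, apart from $o$, lies in one or two of them, and $o$ lies in all of them. In the two cases we get respectively
\[\sum_Rf(G_R)\leq3+3m\qquad\text{and}\qquad\sum_R\bigl(f(G_R)-2\bigr)\leq1+m.\]
Either way $\sum_R(f(G_R)-3)\leq3\eta$, so at most $3\eta$ regions are not tight.

Call $R$ \emph{inner} if it has degree one in $\N$ and $V(G_R)\subseteq L_i$, where $D_i$ is its boundary. Suppose that $D_i$ lies between two distinct tight regions, and let $L_i$ be a branch of $T$. The graphs of these regions are induced and their common edges lie in $H$, so they cannot both contain $V(T)$. By Lemma \ref{branch}(1) one of them lies in $L_i$. It contains no other $D_j$, so that region is inner.

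Next let $R$ be any region of degree one, with boundary $D_i$. Then $D_i$ separates $S$. The subgraphs on its two sides meet in $D_i$, so their counts sum to $6$ and both are tight. As before one of them lies in $L_i$, and it is not the one containing the other $D_j$. So $R$ is inner. It is not a disc without marked faces, for then \eqref{euler} applied to $G_R$ would give a triangle inside $L_i$. Each inner region therefore has positive Euler genus or a marked face, and there are at most $\eta+h$ of them.

Let $u$ be the number of regions which are tight and not inner. We have shown that $r\leq u+4\eta+h$, that each of these $u$ nodes is incident with at least two edges of $\N$, and that no edge joins two of them. Hence
\[2u\leq m\leq r+\eta\leq u+5\eta+h,\]
and $m\leq10\eta+2h$.
\end{proof}

All faces have degree at least three. By Lemma \ref{triangles} and \eqref{euler}, the number $M$ of faces which are not quadrilaterals is therefore bounded. We use this to find blockers with small boundaries.

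Let $Q=v_1v_2v_3v_4$ be a quadrilateral with blockers $A,B$, labelled as in Lemma \ref{pair}(2). There is a path from $v_1$ to $v_3$ in $A\setminus B$, since $A$ is $2$-connected if it meets $B$. There is also a path from $v_2$ to $v_4$ in $B$. Close these paths by the diagonals of $Q$ to get curves $a$ and $b$. They cross exactly once, so their mod $2$ intersection number is $a\cdot b=1$.

A \emph{flat disc} is a closed disc in $S$ which is bounded by a $4$-cycle of $G$ and whose faces are all quadrilaterals. A set $X\subseteq V$ is \emph{full} if it contains all the vertices of any flat disc whose boundary it contains. An intersection of full sets is full. Let $\partial X$ be the set of vertices of $X$ with a neighbour outside $X$.

\begin{lem}\label{full}
Each diagonal of a quadrilateral has a full blocker. If $X$ is a full blocker then $|\partial X|$ is bounded.
\end{lem}

\begin{proof}
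Suppose that a blocker $X\in\{A,B\}$ contains the boundary of a flat disc $\Delta$. The graph $K$ drawn in $\Delta$ is simple, planar and bipartite, with $f(K)=4$. Its subgraphs with at least three vertices have $f\geq4$, so $f(X\cup V(K))\leq f(X)$.

No vertex $v\in V(Q)\setminus X$ lies in $K$. Such a vertex would be interior to $\Delta$, so that $Q\subseteq\Delta$. The path chosen in the other blocker starts at $v$ and meets $X$ at most in its last vertex, so it would stay in $\Delta$. Then $a$ or $b$ would be null-homologous, contrary to $a\cdot b=1$. Thus $X\cup V(K)$ is a blocker, and repeating this step gives a full one.

Now let $X$ be a full blocker. We may assume that $|X|\geq4$, so that boundary walks of $G[X]$ of length at most four are cycles. Call a boundary walk of $G[X]$ \emph{exceptional} if the adjacent component of $S\setminus G[X]$ is not a disc, or contains a face of $G$ which is not a quadrilateral. By the argument for \eqref{holes} there are at most $\eta+M$ exceptional walks. Any other walk has even length, and if its length is four then, as $X$ is full, it bounds a face of $G$.

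Thus each vertex of $\partial X$ lies on a walk $W$ which is exceptional or has $|W|\geq6$. In the first case $|W|\leq3(|W|-4)+6$, and in the second $|W|\leq3(|W|-4)$. Since $f(X)\leq4$, equation \eqref{euler} gives $|\partial X|\leq12\eta+6(\eta+M)$.
\end{proof}

The last lemma uses the sunflower lemma of Erd\H{o}s and Rado \cite{ER}: a large enough family of sets of bounded size contains any prescribed number of sets whose pairwise intersections are all equal.

\begin{lem}\label{lamanquads}
The number of quadrilaterals is bounded.
\end{lem}

\begin{proof}
For each quadrilateral $Q_i$ choose minimal full blockers $A_i,B_i$, labelled as in Lemma \ref{pair}(2), and curves $a_i,b_i$ as above. The sets
\[P_i=V(Q_i)\cup\partial A_i\cup\partial B_i\]
have bounded size. If there are sufficiently many quadrilaterals, the sunflower lemma and the pigeonhole principle give a sequence $Q_1,\dots,Q_m$, as long as we please, such that:
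\begin{itemize}
\item the $Q_i$ are pairwise edge-disjoint, and $|A_1|\geq\dots\geq|A_m|$;
\item $P_i\cap P_j=P$ for all $i\neq j$, and the sets $A_i\cap P$ and $B_i\cap P$ do not depend on $i$;
\item the classes of $a_i$ and $b_i$ in $H_1(S;\bF_2)$ do not depend on $i$;
\item either $A_i\cap B_i=\emptyset$ for all $i$ (the \emph{disjoint case}), or $|A_i\cap B_i|=1$ for all $i$ (the \emph{touching case}).
\end{itemize}

Let $i\neq j$. Since $a_j\cdot b_i=1$, these curves share a vertex $v$. It lies in $B_i\setminus B_j$, so $v\notin P$. Hence $v\notin\partial A_j$ or $v\notin\partial B_i$. As $v$ has neighbours in both blockers, $A_j\cap B_i$ spans an edge. By symmetry so does $B_j\cap A_i$.

Let $U_i$ be the subgraph formed by $G[A_i]$, $G[B_i]$ and the edges of $Q_i$. Then $f(U_i)\leq4$ in the disjoint case and $f(U_i)=3$ in the touching case. In the disjoint case $f(U_i\cap U_j)\leq5$, so the two edges just found lie in one component of $U_i\cap U_j$. In the touching case $f(U_i\cap U_j)=3$, so this graph is $2$-connected. In both cases it follows that $U_i$ contains an edge $e_{ji}$ of $Q_j$ which joins $A_j\setminus B_j$ to $B_j\setminus A_j$. This edge is not in $Q_i$, so it lies in $A_i$ or in $B_i$.

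By Ramsey's theorem we may pass to a long subsequence such that, for all $j<i$, the edge $e_{ji}=e_j$ does not depend on $i$ and lies in $X_i$, where $X$ is a fixed one of the letters $A,B$. Let $w$ be the end of $e_j$ outside $X_j$. Then $w\in X_i\setminus X_j$, so $w\notin P$. As $w\in P_j$, we have $w\notin\partial X_i$. Therefore $X_i$ contains both neighbours of $w$ on $Q_j$. These are the ends of the diagonal blocked by $X_j$.

Suppose that $X=A$ and that we are in the touching case. Then $A_i\cap A_j$ is tight, and so is a full blocker for this diagonal. By minimality $A_j\subseteq A_i$. The inclusion is proper because of $w$, and this contradicts $|A_j|\geq|A_i|$.

In the remaining cases put $y_i=b_i$ if $X=A$, and $y_i=a_i$ if $X=B$. Then $y_i$ avoids $X_i$. If $X_i\cap X_j$ were connected for some $j<i$, a path in it together with the diagonal of $Q_j$ blocked by $X_j$ would form a curve crossing $y_j$ once and missing $y_i$. This is impossible since $y_i$ and $y_j$ are homologous.

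So for $2\leq j<i$ the set $X_i\cap X_j$ is disconnected. It spans $e_1$, and it has $f\leq4+4-3=5$. It must therefore consist of a tight set and one isolated vertex, and $f(X_i\cup X_j)=3$. The isolated vertex lies in $\partial X_i\cap\partial X_j\subseteq P$. By Ramsey's theorem there are three indices $i,j,n\geq2$ for which all three pairs give the same isolated vertex. This vertex is also isolated in $X_n\cap(X_i\cup X_j)$, a set which spans $e_1$ and hence has $f\geq5$. Now \eqref{sub} gives
\[f(X_i\cup X_j\cup X_n)\leq3+4-5=2,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{23theorem}]
An irreducible graph with $|V|\geq3$ has $|V|-1-\eta$ faces in $S$. This number is bounded, by Lemma \ref{lamanquads} and the bound on $M$. So there are finitely many irreducible graphs, and $(1)\Rightarrow(2)$ follows by induction on $|V|$.
\end{proof}

\section{Further Work}\label{further}

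The bound implicit in Section \ref{laman} is very large. Theorem \ref{22theorem} suggests that the truth is much smaller.

\begin{con}
An irreducible $(2,3)$-tight graph on a surface of Euler genus $\gamma$ with $p$ holes has $O(\gamma+p+1)$ vertices.
\end{con}

For $\ell\leq1$ further moves are needed. Draw a tree with $n\geq3$ vertices on the sphere and attach to each vertex a loop bounding a face. The result is $(2,1)$-tight and its faces have degrees $1$ and $3n-2$, so it is irreducible. One more loop gives an irreducible $(2,0)$-tight graph. The $(2,1)$-tight examples are generated by the edge joining move of \cite{NO}. It is natural to ask whether embedded versions of that move and of the vertex-to-$K_4$ move, together with splits, generate the simple $(2,1)$-tight and $(2,2)$-tight graphs on each surface from finitely many base graphs, through simple graphs only.

Finally, the classification on the torus was used in \cite{CKPS} to represent $(2,2)$-tight torus graphs by contacts of circular arcs in a flat torus. Theorem \ref{22theorem} supplies the corresponding induction on every hyperbolic surface. We do not know whether all of the base graphs have such representations.

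\end{document}
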